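\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainrepeat}{Theorem~\ref*{thm:main}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tR}{\widetilde R}
\newcommand{\wh}{\widehat}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
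\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ini}{in}

\title{An elementary proof of the Arveson--Douglas conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homogeneous Arveson--Douglas conjecture, which was recently settled by Bruce and Dor-On and by Ding, Fang and Tang. For any homogeneous submodule of finite multiplicity, the commutators $[S_i^*,S_j]$ of the quotient shift have norm $O(1/n)$ in degree $n$. They therefore lie in $\cS_p$ whenever $p$ exceeds the dimension of the support of the quotient. The proof is an induction along a linear free resolution, and its analytic part is one Gaussian integral. The resulting constant depends on the submodule only through its Hilbert function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When homogeneous polynomial relations are imposed on the $d$-shift, the resulting operators still commute. The Arveson--Douglas conjecture says that they also commute with each other's adjoints modulo a Schatten class, with an exponent governed by the dimension of the zero set of the relations. Two proofs appeared in November 2026 \cite{BD,DFT}. Both rest on division theorems for holomorphic functions and on the $L^2$ theory of the $\bar\partial$-equation. We give a proof that needs only linear algebra, textbook commutative algebra, and a Gaussian integral.

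Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of a compact operator $A$, so that $A$ lies in the Schatten class $\cS_p$ when $\sum_k s_k(A)^p<\infty$. Fix $d,r\ge1$ and put $R=\C[z_1,\ldots,z_d]$. The Drury--Arveson space $H^2_d$ is the completion of $R$ in the inner product for which the monomials $z^\alpha$ are orthogonal with squared norms $\alpha!/|\alpha|!$. Multiplication by $z_j$ is a contraction $T_j$ on $H^2_d\otimes\C^r$.

\begin{definition}
Let $J\subseteq R^r$ be a homogeneous submodule. Its \emph{quotient module} $\cQ_J$ is the orthogonal complement of $J$ in $H^2_d\otimes\C^r$, and $\cQ_{J,n}$ is the part of $\cQ_J$ of degree $n$. The \emph{quotient shift} consists of the compressions $S_1,\ldots,S_d$ of $T_1,\ldots,T_d$ to $\cQ_J$.
\end{definition}

The question whether $[S_i^*,S_j]\in\cS_p$ for $p>d$ goes back to Arveson \cite{Arv02,Arv05}. Douglas \cite{Dou} suggested replacing $d$ by the dimension of the underlying variety, which in finite multiplicity is the zero set $V(\Ann(R^r/J))\subseteq\C^d$. The following is the main theorem of Bruce and Dor-On \cite{BD}, with an added statement about the constant.

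\begin{maintheorem}\label{thm:main}
Let $J\subseteq R^r$ be a homogeneous submodule of infinite codimension, and put $\delta=\dim_\C V(\Ann(R^r/J))$. There is a constant $C$, depending only on $d$, $r$ and the Hilbert function of $J$, such that
\[
 \bigl\|[S_i^*,S_j]|_{\cQ_{J,n}}\bigr\|\le\frac{C}{n+1}
 \qquad(n\ge0,\ 1\le i,j\le d).
\]
Moreover $s_k([S_i^*,S_j])=O(k^{-1/\delta})$, and hence $[S_i^*,S_j]\in\cS_p$ for all $p>\delta$.
\end{maintheorem}

Many cases of the Schatten class assertion were known earlier. Monomial submodules were treated by Arveson \cite{Arv05} and Douglas \cite{Dou}, and principal ideals and ideals in at most three variables by Guo and Wang \cite{GW}. Shalit \cite{Sha} treated submodules with stable division, Kennedy and Shalit \cite{KS} unions of linear subspaces, and Engli\v s and Eschmeier \cite{EE} varieties that are smooth outside the origin.

Both general proofs establish a form of the inequality
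\begin{equation}\label{eq:goal}
 \dist(\partial_jv,J)\le C\|v\|\qquad(v\in J)
\end{equation}
in the norm of Fock space. The role of such inequalities was recognized by Shalit \cite{Sha} and Eschmeier \cite{Esc}. Bruce and Dor-On argue by contradiction. Using a Gr\"obner division estimate that is uniform in the degree, they obtain a nonzero entire function that is both approximable by a limiting ideal and formally orthogonal to it. They exclude this function by a uniqueness theorem, proved with H\"ormander's division theorem, semialgebraic geometry and a second passage to the limit. Ding, Fang and Tang \cite{DFT} work with sheaves on projective space. They choose a resolution by means of Quot schemes, divide locally with uniform bounds, construct Hermitian metrics of controlled curvature, and correct the local solutions by the Bochner--Kodaira--Nakano estimate. In \cite{DFT2} they combine the two methods to obtain Schatten estimates without homogeneity.

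Our argument runs as follows. Let $p_1,\ldots,p_s$ be suitable generators of $J$. We record a representation $v=\sum_lf_lp_l$ by the polynomial
\[
 h(w,z)=\sum_lf_l(z)\,p_l(z+w).
\]
Its value at $w=0$ is $v$, and its coefficient of $w_j$ is congruent to $\partial_jv$ modulo $J$. So \eqref{eq:goal} follows if some representation has $\|h\|\le C\|v\|$. The representations of zero form a module $J'$. It is again a module of polynomials, and its free resolution is shorter, so by induction we may assume \eqref{eq:goal} for $J'$.

Now take $h\perp J'$ and view it through Gaussian windows of small radius $\rho$, centered at all points of $\C^d$. Inequality \eqref{eq:goal} for $J'$ implies that the windows together retain a fraction $\rho^k$ of the distance from $h$ to $J'$, for some fixed $k$ (Section~\ref{sec:scale}). In each window we may replace $h$ by a polynomial of bounded degree, with total error $O(\rho^{k+1}\|h\|)$. In bounded degree, linear algebra controls the distance to $J'$ by the size of $v$ (Section~\ref{sec:families}). Hence
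\[
 \rho^k\|h\|\le C\bigl(\|v\|+\rho^{k+1}\|h\|\bigr),
\]
and it remains to fix a small $\rho$ (Section~\ref{sec:induction}). Each step of the induction thus divides polynomials of one bounded degree only, and no local solutions have to be glued together.

\smallskip
\noindent\textbf{Attribution.}
From \cite{BD} we take the use of weighted translations in Fock space, the compactness of translates with a fixed Hilbert function, and the form of the standard reduction in Proposition~\ref{prop:reduction}. The plan of proving \eqref{eq:goal} by a bounded lift, along a resolution chosen by uniform regularity, is that of \cite[Theorems B and E]{DFT}. Our norm $\|h\|$ is a polynomial counterpart of their sampled metrics. For one generator, the bound $\|h\|\le C\|v\|$ follows from an identity of Newman and Shapiro \cite{NS}; compare \cite{GW}. Resolutions were also used for monomial ideals in \cite{DJTY}, and Lemma~\ref{lem:regularity} is classical. What we believe to be new is the lower bound in Lemma~\ref{lem:scale}, and its application to the syzygy module in order to absorb a Taylor remainder.

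\section{Preliminaries}\label{sec:prelim}

This section fixes the norms, reduces Theorem~\ref{thm:main} to \eqref{eq:goal}, and recalls the algebra we need. For a space of polynomials, the subscripts $n$ and $\le n$ select the elements that are homogeneous of degree $n$ and those of degree at most $n$. Subspaces of a finite-dimensional Hilbert space are topologized by their orthogonal projections.

\subsection{Fock space and weighted translations}

The induction introduces auxiliary variables, so we allow them from the start. Let $y$ be a finite, possibly empty, list of variables and put $\cP=\C[y,z]^r$. Degrees are total degrees in $(y,z)$ unless we say otherwise. A subspace of $\cP$ is \emph{homogeneous} if it is spanned by homogeneous polynomials. A \emph{module} in $\cP$ is a submodule over $R=\C[z]$, and $\partial_j$ always means $\partial/\partial z_j$.

On any $\C^e$, let $d\mu$ be Lebesgue measure divided by $\pi^e$. Fock space \cite{Bar} consists of the entire $\C^r$-valued functions with
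\[
 \|f\|^2=\iint|f(y,z)|^2e^{-|y|^2-|z|^2}\,d\mu(y)\,d\mu(z)<\infty.
\]
From now on, norms of functions, distances and closures refer to this space. The monomials $y^\gamma z^\alpha e_i$ form an orthogonal basis, with squared norms $\gamma!\,\alpha!$. We write $f_{\ge k}$ for the sum of the terms of $f$ of degree at least $k$. The monomial norms show that $\langle z_jf,g\rangle=\langle f,\partial_jg\rangle$ for polynomials. They also show that
\begin{equation}\label{eq:number}
 (n+d-m)\|u\|^2\le\sum_{j=1}^d\|z_ju\|^2\le(n+d)\|u\|^2
\end{equation}
if $u\in\cP_n$ has degree at most $m$ in $y$.

For $b\in\C^d$, write $\langle z,b\rangle=\sum_jz_j\overline{b_j}$ and put
\[
 (\tau_bf)(y,z)=f(y,z+b),\qquad
 D_bf=e^{-\langle z,b\rangle-|b|^2/2}\,\tau_bf.
\]
A change of variables shows that $D_b$ is unitary, with inverse $D_{-b}$. If $M$ is a module, dominated convergence of the exponential series gives
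\begin{equation}\label{eq:exp}
 e^{\langle z,b\rangle}M\subseteq\overline M\qquad(b\in\C^d).
\end{equation}
Thus $D_b$ maps $\overline M$ into $\overline{\tau_bM}$, and $D_{-b}$ maps $\overline{\tau_bM}$ into $\overline M$. It follows that
\begin{equation}\label{eq:translate}
 \dist(D_bf,\tau_bM)=\dist(f,M).
\end{equation}

\subsection{From derivatives to commutators}

\begin{definition}
For a homogeneous module $M\subseteq\cP$, let $\beta(M)\in[0,\infty]$ be the least constant such that
\[
 \dist(\partial_jv,M)\le\beta(M)\|v\|\qquad(v\in M,\ 1\le j\le d).
\]
\end{definition}

Different degrees are orthogonal, so it is enough to test homogeneous $v$.

\begin{proposition}\label{prop:reduction}
Let $J$ be as in Theorem~\ref{thm:main}. If $\beta(J)<\infty$, then the estimates of that theorem hold with $C=1+\beta(J)^2$.
\end{proposition}

\begin{proof}
In degree $n$, the Fock norm is $\sqrt{n!}$ times the Drury--Arveson norm, so the two define the same projections. In this proof, adjoints and operator norms are those of $H^2_d\otimes\C^r$. In degree $n+1$ we have $T_j^*=\partial_j/(n+1)$. Let $Q$ be the projection onto $\cQ_J$ and put $B_j=(1-Q)T_jQ$. Then $B_j^*$ maps $J_{n+1}$ to $\cQ_{J,n}$ by $v\mapsto Q\partial_jv/(n+1)$, and converting the norms gives
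\[
 \|B_j|_{\cQ_{J,n}}\|=\|B_j^*|_{J_{n+1}}\|\le\beta(J)/\sqrt{n+1}.
\]
Since $T_i^*$ preserves $\cQ_J$, on this space we have
\[
 [S_i^*,S_j]=Q[T_i^*,T_j]-B_i^*B_j.
\]
By the product rule, $(n+1)[T_i^*,T_j]=\delta_{ij}-T_jT_i^*$ in degree $n$, and the right side has norm at most one. This proves the bound $C/(n+1)$.

By the Hilbert--Serre theorem, $\delta\ge1$ and $\dim\cQ_{J,n}$ is eventually a polynomial in $n$ of degree $\delta-1$. So there is $c>0$ with $\sum_{n<N}\dim\cQ_{J,n}\le cN^\delta$ for all $N\ge0$. The commutator preserves degrees, and is therefore within $C/(N+1)$ of an operator of rank at most $cN^\delta$. Given $k\ge1$, the largest $N$ with $cN^\delta<k$ yields $s_k([S_i^*,S_j])\le C/(N+1)\le C(c/k)^{1/\delta}$.
\end{proof}

\subsection{Linear resolutions}

Let $\tR=\C[z_0,z_1,\ldots,z_d]$. Setting $z_0=1$ identifies $\tR_k$ with $R_{\le k}$. A sequence of subspaces $H_k\subseteq\cP$ with $R_{\le1}H_k\subseteq H_{k+1}$ therefore defines a graded $\tR$-module $H=\bigoplus_{k\ge0}H_k$, on which $z_0$ acts by the inclusions $H_k\subseteq H_{k+1}$. The sequences with $H_k\subseteq R^r_{\le k}$ are exactly the graded submodules of $\tR^r$.

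By Hilbert's syzygy theorem, the minimal free resolution of a finitely generated graded $\tR$-module $H$ has at most $d+2$ nonzero terms \cite[Chapter 19]{Eis}. We call their number the \emph{length} of the resolution, so that length zero means $H=0$. The resolution is \emph{linear} if $H$ is generated in a single degree $m$ and all the matrices in the resolution consist of linear forms. The Koszul complex, with differentials
\[
 H_k\otimes\Lambda^q\C^{d+1}\longrightarrow H_{k+1}\otimes\Lambda^{q-1}\C^{d+1},
\]
computes the finite-dimensional spaces $\operatorname{Tor}_q(H,\C)$. So linearity means that this complex is exact at every term with $k\ne m$.

The next lemma combines boundedness of Castelnuovo--Mumford regularity \cite[Lecture 14]{Mum} with the truncation criterion of Eisenbud and Goto \cite{EG}. We include a standard proof; for its first step, compare \cite{Mac}.

\begin{lemma}\label{lem:regularity}
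Given a function $\varphi$, there is an integer $m\ge0$ such that $H_{\ge m}=\bigoplus_{k\ge m}H_k$ is generated by $H_m$ and has a linear resolution, for every graded submodule $H\subseteq\tR^r$ with $\dim H_k=\varphi(k)$ for all $k$.
\end{lemma}

\begin{proof}
Only finitely many monomial submodules have Hilbert function $\varphi$. Otherwise a diagonal argument would give a sequence of distinct ones whose parts of each degree $k$ are eventually equal to a fixed space $L_k$. The submodule $L=\bigoplus_kL_k$ is finitely generated, so it is contained in all late members of the sequence. It has the same Hilbert function, so it equals them all, a contradiction.

Choose $m$ so that the Koszul complexes of these finitely many modules are exact at all terms with $k>m$. Fix a monomial order. The initial module $\ini(H)$ is one of these modules \cite[Theorem 15.26]{Eis}. Its Koszul complex is the associated graded complex of the Koszul complex of $H$, filtered by leading monomials. So the latter is also exact for $k>m$; this is the usual semicontinuity of Betti numbers \cite[Theorem 8.29]{MS}. Passing from $H$ to $H_{\ge m}$ leaves the homology for $k>m$ unchanged and removes the terms with $k<m$.
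\end{proof}

\section{Compact families of generators}\label{sec:families}

We need generators for which division in bounded degree obeys the same estimate after every translation. In this section we find such generators and show that their syzygies have the same property.

For a finite-dimensional subspace $E\subseteq\cP$, let $RE$ be the module it generates. We also form the graded $\tR$-module
\[
 \cR(E)=\bigoplus_{k\ge0}R_{\le k}E,
\]
which is generated in degree zero.

\begin{definition}\label{def:admissible}
A nonempty compact set $X$ of subspaces of some $\cP_{\le m}$ is an \emph{admissible family} if
\begin{enumerate}
\item[(i)] $\tau_bE\in X$ for all $E\in X$ and $b\in\C^d$;
\item[(ii)] for each $k\ge0$, the dimension of $R_{\le k}E$ is the same for all $E\in X$;
\item[(iii)] $\cR(E)$ has a linear resolution for all $E\in X$.
\end{enumerate}
The \emph{length} of $X$ is the largest length of these resolutions.
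\end{definition}

\begin{example}
Let $d=3$ and let $E$ be spanned by $z_1z_3-z_2^2$ and $z_1^2$. As $t\to\infty$, its translates by $(0,0,t)$ converge to the span of $z_1$ and $z_1^2$. In the limit the dimension of $R_{\le1}E$ drops from $8$ to $7$, so no admissible family contains $E$. The remedy is to use more generators.
\end{example}

\begin{lemma}\label{lem:start}
Let $J\subseteq R^r$ be a homogeneous submodule. There is an admissible family, depending only on $d$, $r$ and the Hilbert function of $J$, that contains a homogeneous space $E$ with $RE=J$.
\end{lemma}

\begin{proof}
Put $\varphi(k)=\dim J_{\le k}$. Consider all sequences of subspaces $H_k\subseteq R^r_{\le k}$ with $\dim H_k=\varphi(k)$ and $R_{\le1}H_k\subseteq H_{k+1}$. They form a closed subset of a product of Grassmannians, and hence a compact set. This set is preserved by each $\tau_b$, and it contains the sequence $(J_{\le k})_k$.

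Take $m$ from Lemma~\ref{lem:regularity}, and let $X$ consist of the $m$th terms of these sequences. It is compact and satisfies (i). By that lemma, $R_{\le k}H_m=H_{m+k}$, so $\cR(H_m)$ is $H_{\ge m}$ with its degrees shifted. This gives (ii) and (iii). It also shows that $E=J_{\le m}$ generates $J$.
\end{proof}

Next we realize syzygies as polynomials. Adjoin $d$ further auxiliary variables $w$, and for $p\in\cP$ and $g\in\C[y,w,z]^r$ put
\[
 \wh p(y,w,z)=p(y,z+w),\qquad(\ev g)(y,z)=g(y,0,z).
\]
Both maps preserve homogeneous components and commute with $\tau_b$. The map $\ev$ is $R$-linear, extends to a contraction of Fock spaces, and satisfies $\ev\wh p=p$. Since $y$, $z+w$ and $z$ are independent variables, the map $f\otimes p\mapsto f\wh p$ is injective on $R\otimes_\C\cP$. For a finite-dimensional $E\subseteq\cP$, define
\[
 \wh E=\{\wh p:p\in E\},\qquad E'=R_{\le1}\wh E\cap\ker\ev.
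\]
Thus $E'$ is the space of relations among the elements of $E$ with coefficients of degree at most one. We have $(\tau_bE)'=\tau_b(E')$, and $E'$ is homogeneous if $E$ is.

\begin{lemma}\label{lem:syzygy}
Let $X$ be an admissible family of positive length.
\begin{enumerate}
\item[(a)] The family $X'=\{E':E\in X\}$ is admissible and has smaller length. Moreover $RE'=R\wh E\cap\ker\ev$ for $E\in X$.
\item[(b)] For each $k\ge1$ there is a constant $C_k$ such that
\[
 \dist(g,RE')\le C_k\bigl(\|\ev g\|+\|g_{\ge k+1}\|\bigr)
\]
for all $E\in X$ and all $g$ in the closure of $R\wh E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\cR(\wh E)\cong\tR\otimes_\C E$ is free. The map $\ev\colon\cR(\wh E)\to\cR(E)$ is onto, and bijective in degree zero, so it is the first step of the minimal resolution. By (iii), its kernel is generated by its part of degree one, which is $E'$. In other words,
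\begin{equation}\label{eq:exact}
 0\longrightarrow R_{\le k-1}E'\longrightarrow R_{\le k}\wh E
 \xrightarrow{\ \ev\ }R_{\le k}E\longrightarrow0
\end{equation}
is exact for each $k\ge1$. This gives the formula for $RE'$ and condition (ii) for $X'$. The remaining steps of the resolution form a shorter linear resolution of $\cR(E')$, after a shift of degrees. Condition (i) for $X'$ follows from $(\tau_bE)'=\tau_b(E')$.

For fixed $k$, the middle space in \eqref{eq:exact} depends continuously on $E\in X$, and by (ii) the rank of $\ev$ on it is constant. Hence the kernel and the least nonzero singular value of this map are continuous in $E$. Taking $k=1$ shows that $X'$ is compact, which completes (a). For general $k$, compactness of $X$ gives a constant $A_k$ such that
\begin{equation}\label{eq:finite}
 \dist(g,RE')\le A_k\|\ev g\|\qquad(E\in X,\ g\in R_{\le k}\wh E).
\end{equation}

To prove (b), let the members of $X$ lie in $\cP_{\le m}$. Each element of $R\,\wh{\cP_{\le m}}$ is uniquely a finite sum $g=\sum_\alpha z^\alpha\wh{p_\alpha}$ with $p_\alpha\in\cP_{\le m}$. Put $\Theta g=\sum_{|\alpha|\le k}z^\alpha\wh{p_\alpha}$. The operator $\Theta$ does not depend on $E$, and it maps $R\wh E$ into $R_{\le k}\wh E$. It acts separately in each total degree, as the identity in degrees at most $k$ and as zero in degrees above $k+m$. The degrees in between span a finite-dimensional space, so
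\[
 \|g-\Theta g\|\le A_k'\|g_{\ge k+1}\|
\]
for some constant $A_k'$. For $g\in R\wh E$, apply \eqref{eq:finite} to $\Theta g$ to get
\[
 \dist(g,RE')\le\|g-\Theta g\|+A_k\|\ev\Theta g\|
 \le A_k\|\ev g\|+(1+A_k)A_k'\|g_{\ge k+1}\|.
\]
The resulting inequality extends to the closure by continuity.
\end{proof}

\section{Distances on a small scale}\label{sec:scale}

We now compare the distance from a polynomial to a module with an average of local distances. For $h\in\cP_n$, $a\in\C^d$ and $0<\rho<1$, put
\begin{equation}\label{eq:window}
 h_{a,\rho}(y,z)=(D_ah)(\rho y,\rho z)
 =\rho^n e^{-\rho\langle z,a\rangle-|a|^2/2}\,(\tau_{a/\rho}h)(y,z).
\end{equation}
This moves the point $a$ to the origin and magnifies by $1/\rho$. The same change of variables carries a homogeneous module $M$ to $\tau_{a/\rho}M$. The point of the next lemma is that the exponent $c$ does not depend on $n$.

\begin{lemma}\label{lem:scale}
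Let $M\subseteq\cP$ be a homogeneous module with $\beta(M)<\infty$, and let $h\in\cP_n$. Suppose that $h$ and all elements of $M$ have degree at most $m$ in the auxiliary variables, and put $c=m+d\beta(M)^2$. Then, for $0<\rho<1$,
\[
 \rho^{2c}\dist(h,M)^2
 \le(1-\rho^2)^d\int_{\C^d}\dist(h_{a,\rho},\tau_{a/\rho}M)^2\,d\mu(a)
 \le\dist(h,M)^2.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $M^\perp$, which preserves degrees. Define
\[
 t_k=\sum_{|\alpha|=k}\frac{\|Qz^\alpha h\|^2}{\alpha!},\qquad
 F(\sigma)=\sum_{k\ge0}t_k\sigma^k.
\]
We first evaluate the integral. With $\sigma=1-\rho^2$ and $a=\rho b$, formula \eqref{eq:window} can be written as
\[
 h_{a,\rho}=\rho^ne^{-\sigma|b|^2/2}\,D_b\bigl(e^{\sigma\langle z,b\rangle}h\bigr).
\]
By \eqref{eq:translate} and the orthogonality of different degrees,
\[
 \dist(h_{a,\rho},\tau_bM)^2
 =\rho^{2n}e^{-\sigma|b|^2}\sum_{k\ge0}\sigma^{2k}
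 \Bigl\|\sum_{|\alpha|=k}\frac{\bar b^\alpha}{\alpha!}\,Qz^\alpha h\Bigr\|^2.
\]
The functions $\bar b^\alpha$ are orthogonal for $e^{-\sigma|b|^2}d\mu(b)$, with squared norms $\alpha!\,\sigma^{-|\alpha|-d}$. Since $d\mu(a)=\rho^{2d}d\mu(b)$, integration term by term gives
\begin{equation}\label{eq:integral}
 \sigma^d\int\dist(h_{a,\rho},\tau_{a/\rho}M)^2\,d\mu(a)=(1-\sigma)^{n+d}F(\sigma).
\end{equation}

It remains to estimate $F$. Let $u=Qz^\alpha h$ with $|\alpha|=k$. This polynomial is homogeneous of degree $n+k$, and has degree at most $m$ in the auxiliary variables because $u-z^\alpha h\in M$. For $v\in M$ we have
\[
 |\langle z_ju,v\rangle|=|\langle u,Q\partial_jv\rangle|\le\beta(M)\|u\|\,\|v\|,
\]
so $\|(1-Q)z_ju\|\le\beta(M)\|u\|$. Together with \eqref{eq:number}, this yields
\[
 (n+k+d-c)\|u\|^2\le\sum_j\|Qz_ju\|^2\le(n+k+d)\|u\|^2.
\]
Here $Qz_ju=Qz_jz^\alpha h$, since $M$ is a module. Divide by $\alpha!$ and sum over $|\alpha|=k$. In the middle sum, each $\|Qz^\gamma h\|^2$ with $|\gamma|=k+1$ receives the coefficient $\sum_j\gamma_j/\gamma!=(k+1)/\gamma!$. Therefore
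\[
 (n+k+d-c)\,t_k\le(k+1)\,t_{k+1}\le(n+k+d)\,t_k.
\]
The second inequality shows that $F$ converges on $[0,1)$. Multiplying by $\sigma^k$ and summing gives
\[
 (n+d-c)F(\sigma)\le(1-\sigma)F'(\sigma)\le(n+d)F(\sigma).
\]
So $(1-\sigma)^{n+d-c}F(\sigma)$ is nondecreasing and $(1-\sigma)^{n+d}F(\sigma)$ is nonincreasing. Both equal $\dist(h,M)^2$ at $\sigma=0$, and the lemma follows from \eqref{eq:integral}.
\end{proof}

For the zero module, the upper bound controls Taylor remainders.

\begin{corollary}\label{cor:tail}
If $h\in\cP$ is homogeneous, $k\ge0$ and $0<\rho\le1/2$, then
\[
 \int_{\C^d}\|(h_{a,\rho})_{\ge k}\|^2\,d\mu(a)\le2^d(2\rho)^{2k}\|h\|^2.
\]
\end{corollary}

\begin{proof}
Since $h_{a,\rho}(y,z)=h_{a,1/2}(2\rho y,2\rho z)$, we have $\|(h_{a,\rho})_{\ge k}\|\le(2\rho)^k\|h_{a,1/2}\|$. Lemma~\ref{lem:scale} with $M=0$ gives $\int\|h_{a,1/2}\|^2\,d\mu(a)\le(4/3)^d\|h\|^2$.
\end{proof}

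\section{Induction along the resolution}\label{sec:induction}

The lower bound of Lemma~\ref{lem:scale} loses a fixed power of $\rho$, while Corollary~\ref{cor:tail} gains any power we choose. This lets us pass from the syzygy module to the module itself.

\begin{proposition}\label{prop:induction}
For every admissible family $X$ there is a constant $B$ such that $\beta(RE)\le B$ for all homogeneous $E\in X$.
\end{proposition}

\begin{proof}
We use induction on the length of $X$, allowing any number of auxiliary variables. If the length is zero, then $E=0$ and we take $B=0$. Otherwise, Lemma~\ref{lem:syzygy}(a) and the induction hypothesis give a constant $B'$ for the family $X'$. Let the members of $X$ lie in $\cP_{\le m}$. Fix a positive integer $k\ge m+d(B')^2$, take $C_k$ from Lemma~\ref{lem:syzygy}(b), and then fix $\rho\in(0,1/2]$ so small that
\begin{equation}\label{eq:rho}
 2^{d+1}C_k^2(2\rho)^{2k+2}\le\tfrac12\rho^{2k}.
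\end{equation}
These choices depend only on $X$.

Let $E\in X$ be homogeneous, and let $v\in RE$ be homogeneous of degree $n$. Choose $h\in R\wh E$, homogeneous of degree $n$, with $\ev h=v$. After subtracting its projection onto $(RE')_n$, we may assume that $\dist(h,RE')=\|h\|$.

For $a\in\C^d$, the space $G=\tau_{a/\rho}E$ belongs to $X$, and $RG'=\tau_{a/\rho}(RE')$. By \eqref{eq:window} and \eqref{eq:exp}, the function $h_{a,\rho}$ lies in the closure of $R\wh G$, and $\ev(h_{a,\rho})=v_{a,\rho}$. Lemma~\ref{lem:syzygy}(b) therefore gives
\[
 \dist\bigl(h_{a,\rho},\tau_{a/\rho}(RE')\bigr)^2
 \le2C_k^2\bigl(\|v_{a,\rho}\|^2+\|(h_{a,\rho})_{\ge k+1}\|^2\bigr).
\]
Integrate over $a$. The elements of $R\wh E$ have degree at most $m$ in $(y,w)$, and $\beta(RE')\le B'$. So Lemma~\ref{lem:scale} applies on the left with $M=RE'$ and $c\le k$. Corollary~\ref{cor:tail} applies to both terms on the right. We obtain
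\[
 \rho^{2k}\|h\|^2\le2^{d+1}C_k^2\bigl(\|v\|^2+(2\rho)^{2k+2}\|h\|^2\bigr).
\]
By \eqref{eq:rho}, it follows that $\|h\|\le B\|v\|$, where $B^2=2^{d+2}C_k^2\rho^{-2k}$.

Finally, write $h=\sum_lf_l\,\wh{p_l}$ with $f_l\in R$ and $p_l\in E$. Then $v=\sum_lf_lp_l$, so
\[
 \partial_jv=\sum_l(\partial_jf_l)\,p_l+\sum_lf_l\,\partial_jp_l.
\]
The first sum belongs to $RE$. The second is the coefficient of $w_j$ in the expansion of $h$ in powers of $w$, so its norm is at most $\|h\|$. Hence $\dist(\partial_jv,RE)\le B\|v\|$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{mainrepeat}
Let $J\subseteq R^r$ be a homogeneous submodule of infinite codimension, and put $\delta=\dim_\C V(\Ann(R^r/J))$. There is a constant $C$, depending only on $d$, $r$ and the Hilbert function of $J$, such that
\[
 \bigl\|[S_i^*,S_j]|_{\cQ_{J,n}}\bigr\|\le\frac{C}{n+1}
 \qquad(n\ge0,\ 1\le i,j\le d).
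\]
Moreover $s_k([S_i^*,S_j])=O(k^{-1/\delta})$, and hence $[S_i^*,S_j]\in\cS_p$ for all $p>\delta$.
\end{mainrepeat}

\begin{proof}
By Lemma~\ref{lem:start}, $J=RE$ for a homogeneous member $E$ of an admissible family that depends only on $d$, $r$ and the Hilbert function of $J$. Proposition~\ref{prop:induction} bounds $\beta(J)$ in terms of that family, and Proposition~\ref{prop:reduction} gives the stated estimates.
\end{proof}

\end{document}
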